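\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url,hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Question}[Theorem]{Question}
\newtheorem*{Claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\Pow}{\mathcal{P}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Dominating reals always change the ordinal theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Robinson's theorem that Hechler forcing changes the ordinal theory. It works for every set forcing that adds a dominating real.
\end{abstract}

\maketitle

\section{Introduction}
Can a generic extension satisfy exactly the same statements about ordinals as its ground model? In other words, can the two have the same \emph{ordinal theory}? They can: add a Cohen real to \(L\), and then add another. Can this still happen if the extension has a real that dominates all reals of the ground model?

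Robinson \cite{Robinson} raised this question and showed that the answer is no in three cases:
\begin{enumerate}
\item the two models have the form \(L[A] \subseteq L[B]\), for sets of ordinals \(A\) and \(B\);
\item there is an extendible cardinal;
\item the forcing is definable and cone homogeneous, as Hechler forcing is.
\end{enumerate}
These are Theorems 1.1--1.3 of \cite{Robinson}. The proof of (2) goes through Usuba's theorems on the mantle. The proof of (3) uses the models \(HOD_x\), the finite iterates of the forcing, the definability of the ground model, and a theorem of Shelah \cite{Shelah}. All three rest on a theorem of Hjorth.

We show that the forcing cases reduce directly to (1), and that their extra hypotheses can be dropped.

\begin{Theorem} \label{main}
Let \(V[G]\) be a set-generic extension of \(V\) in which some real dominates the reals of \(V\). Then \(V\) and \(V[G]\) have different ordinal theories.
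\end{Theorem}

This contains (2) and (3), and answers Question 5.3 of \cite{Robinson}. The ordinal parameters are needed, as a model of Woodin shows; see \cite{GolshaniMitchell} and the introduction of \cite{Robinson}.

Here is the reduction. Let \(\kappa\) be a singular strong limit cardinal whose cofinality is uncountable and exceeds the size of the forcing. A pigeonhole argument gives
\[ L(\Pow(\kappa))^V \subseteq L(\Pow(\kappa))^{V[G]}. \]
By Shelah's theorem, these models have the form \(L[A]\) and \(L[B]\), so by (1) their ordinal theories differ. Since they have the same definition from \(\kappa\), the ordinal theories of \(V\) and \(V[G]\) differ too.

The rank used for (1), and the idea of its well-foundedness proof, are Robinson's \cite[Section 3]{Robinson}. So is the idea of bringing in Shelah's theorem, which is used there in the form \(\Pow(\kappa) \subseteq HOD_x\). The new step is to compare the two models \(L(\Pow(\kappa))\). This removes ordinal definability, homogeneity, iteration, ground model definability and the mantle from the argument. We prove everything that remains, including the results of Hjorth and Shelah, from textbook facts about computability, constructibility and forcing.

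Section 2 proves the results of Hjorth and Shelah. Section 3 proves (1) (Theorem \ref{LTheorem}). Section 4 proves Theorem \ref{main}. For completeness it then recovers the one further theorem of \cite{Robinson}, on models of the form \(M[A]\), without any fine analysis of those models. Section 5 states an open problem.

\section{Preliminaries}
We work in ZFC. An inner model is a transitive class model of ZF containing the ordinals. If \(x\) is a set of ordinals or a real, then \(<_x\) is the canonical well-order of \(L[x]\). Every inner model containing \(x\) computes \(L[x]\) and \(<_x\) correctly.

\begin{Definition}
A real \(d \in \omega^\omega\) {\normalfont dominates} a class \(N\) if each \(r \in \omega^\omega \cap N\) satisfies \(r(n) \leq d(n)\) for all large \(n\). For models \(N \subseteq N'\) with the same ordinals, \(N \equiv_{ON} N'\) means that they satisfy the same formulas with ordinal parameters.
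\end{Definition}

For a real \(z\), let \(o(z)\) be the least ordinal greater than the rank of every well-founded tree on \(\omega\) computable from \(z\). This is the usual \(\omega_1^{CK}(z)\), but we need only that it is an ordinal depending on the Turing degree of \(z\).

The next fact is the key step in Hjorth's theorem that no sequence of reals has each term dominating the reals constructible from the sequence of later terms; see \cite{BurkeKada}. The proof in \cite[Fact 2.9]{Robinson}, credited there to an account by Brendle, combines K\H{o}nig's lemma with the effective boundedness theorem. We keep the first ingredient and replace the second by an explicit tree.

\begin{Fact}[Hjorth] \label{Hjorth}
If \(d\) dominates \(L[z]\), then \(o(z) < o(z \oplus d)\).
\end{Fact}

\begin{proof}
Let \(T_e\) be the tree of all \(s \in \omega^{<\omega}\) such that the \(e\)th machine, with oracles \(z\) and \(s\), does not halt within \(|s|\) steps. These trees are uniformly computable from \(z\). Each \(z\)-computable tree \(T\) is contained in some \(T_e\) with the same infinite branches: use the machine that searches for an initial segment of its second oracle outside \(T\).

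List the finite modifications of \(d\) as \(d_0, d_1, \dots\), computably in \(d\). Let \(R(e,j,n)\) say that no \(s \in T_e\) of length \(n\) is pointwise \(\leq d_j\). This relation is computable from \(z \oplus d\), and
\begin{equation} \label{wf}
T_e \text{ is well-founded} \iff \forall j \, \exists n \, R(e,j,n).
\end{equation}
The forward direction is K\H{o}nig's lemma. Conversely, if \(T_e\) is ill-founded, then by absoluteness it has a branch in \(L[z]\), and this branch is pointwise \(\leq\) some \(d_j\).

Now consider the trees
\[ S_e := \{(s,t) : s \in T_e,\ t \in \omega^{|s|},\ \text{and } R(e,j,t(j)) \text{ for all } j < |s|\}. \]
Every \(S_e\) is well-founded, since a branch would give both a branch of \(T_e\) and a witness to the right side of \eqref{wf}. If \(T_e\) is well-founded, take \(f\) with \(R(e,j,f(j))\) for all \(j\); then \(s \mapsto (s, f \restriction |s|)\) embeds \(T_e\) in \(S_e\). So joining all the \(S_e\) under a new root gives a well-founded tree that is computable from \(z \oplus d\) and has rank at least \(o(z)\).
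\end{proof}

Any set of hereditary size at most \(\kappa\), for \(\kappa\) an infinite cardinal, is coded by a subset of \(\kappa\) and so belongs to \(L(\Pow(\kappa))\). We use this in the next proof and again in Section 4.

The following result comes from \cite[Section 4]{Shelah}. Shelah pins down an ordinal-valued function by a filter and a rank. We follow the same plan, with an ultrafilter in place of the rank computation.

\begin{Fact}[Shelah] \label{Shelah}
If \(\kappa\) is a strong limit cardinal and \(\omega < \cf(\kappa) < \kappa\), then \(L(\Pow(\kappa)) = L[B]\) for some set of ordinals \(B\).
\end{Fact}

\begin{proof}
Let \(\mu := \cf(\kappa)\), and let \(\mathcal{U}\) be the set of ultrafilters on \(\mu\) that contain all final segments. Fix a well-order of \(\mathcal{U}\), an increasing sequence \(\langle \kappa_i : i < \mu \rangle\) cofinal in \(\kappa\), and an injection \(\pi\) from the bounded subsets of \(\kappa\) into \(\kappa\). These objects have hereditary size at most \(\kappa\), so they lie in \(L(\Pow(\kappa))\). For \(y \subseteq \kappa\), define \(f_y : \mu \to \kappa\) by \(f_y(i) := \pi(y \cap \kappa_i)\).

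\begin{Claim}
For each nonempty \(Y \subseteq \Pow(\kappa)\), there are \(U \in \mathcal{U}\) and \(y \in Y\) such that \(f_y \leq f_{y'}\) modulo \(U\) for all \(y' \in Y\).
\end{Claim}

\noindent \textit{Proof of Claim.} Let \(F\) consist of the pointwise minima of the nonempty finite subsets of \(\{f_y : y \in Y\}\). Since \(\cf(\mu) > \omega\), the relation ``\(g(i) < h(i)\) for all large \(i\)'' is well-founded. Take \(h \in F\) minimal for it. Then each \(g \in F\) has \(h(i) \leq g(i)\) for unboundedly many \(i\). So any finitely many of the sets \(\{i : h(i) \leq f_{y'}(i)\}\), for \(y' \in Y\), have unbounded intersection, and some \(U \in \mathcal{U}\) contains all of these sets. As \(h\) is the minimum of finitely many \(f_y\) with \(y \in Y\), it equals one of them modulo \(U\). \hfill \qedsymbol

\medskip
Given \(Y\) and \(U\), at most one \(y\) works, because distinct sets give functions that differ on a final segment. Let \(c(Y)\) be the \(y\) given by the first \(U\) that works. For \(Y \in L(\Pow(\kappa))\), this definition is absolute to \(L(\Pow(\kappa))\). That model therefore has a choice function on its nonempty subsets of \(\Pow(\kappa)\), and hence an enumeration \(\langle y_\alpha : \alpha < \theta \rangle\) of \(\Pow(\kappa)\). Let \(B := \{\kappa \cdot \alpha + \xi : \alpha < \theta,\ \xi \in y_\alpha\}\). Then \(B \in L(\Pow(\kappa))\) and \(\Pow(\kappa) \in L[B]\), so the two models are equal.
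\end{proof}

\section{Models of the form \texorpdfstring{\(L[B]\)}{L[B]}}

\begin{Definition}
For sets of ordinals \(x\) and \(y\), write \(y \prec x\) if \(y \in L[x]\) and some real of \(L[x]\) dominates \(L[y]\).
\end{Definition}

Let \(\lambda\) be an ordinal and \(N\) an inner model. If \(x \in N\), then \(N\) contains all \(\prec\)-predecessors of \(x\) and identifies them correctly. So the structure \((\Pow(\lambda), \prec)\) of \(N\) is a downward closed substructure of the true one. By the absoluteness of well-foundedness, \(N\) is correct about which of its subsets of \(\lambda\) lie in the well-founded part, and about their ranks.

The next lemma appears in another form after Corollary 3.2 of \cite{Robinson}.

\begin{Lemma} \label{WFLemma}
For every ordinal \(\lambda\), the relation \(\prec\) is well-founded on \(\Pow(\lambda)\).
\end{Lemma}

\begin{proof}
Let \(I\) be the set of all \(x \subseteq \lambda\) outside the well-founded part, and suppose that \(I \neq \emptyset\). Each \(x \in I\) has a predecessor in \(I\). So let \((x^*, d_x)\) be the \(<_x\)-least pair in \(L[x]\) such that \(x^* \in I\) and \(d_x\) dominates \(L[x^*]\). Let \(z_x\) be the real coding the sequence
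\[ \langle d_x,\ d_{x^*},\ d_{x^{**}},\ \dots \rangle. \]
The model \(L[x]\) computes \(I \cap L[x]\) correctly, and hence also the map \(y \mapsto (y^*, d_y)\) on this set. So \(z_x \in L[x]\) for every \(x \in I\).

In particular \(z_{x^*} \in L[x^*]\), so \(d_x\) dominates \(L[z_{x^*}]\). Since \(z_x\) is Turing equivalent to \(z_{x^*} \oplus d_x\), Fact \ref{Hjorth} gives \(o(z_{x^*}) < o(z_x)\). This is absurd when \(x \in I\) is chosen to minimize \(o(z_x)\).
\end{proof}

Write \(\rk_\lambda\) for the rank function of \((\Pow(\lambda), \prec)\), and let
\[ \rho(\lambda) := \sup \{\rk_\lambda(x) + 1 : x \subseteq \lambda\}. \]

\begin{Theorem} \label{LTheorem}
Let \(B \subseteq \lambda\), and let \(N \subseteq L[B]\) be an inner model. If some real of \(L[B]\) dominates \(N\), then \(\rho(\lambda)^N < \rho(\lambda)^{L[B]}\). In particular, \(N \not\equiv_{ON} L[B]\).
\end{Theorem}

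\begin{proof}
Every \(y \subseteq \lambda\) in \(N\) satisfies \(y \prec B\). Since ranks are absolute, we get \(\rho(\lambda)^N \leq \rk_\lambda(B) < \rho(\lambda)^{L[B]}\).
\end{proof}

Taking \(N = L[A]\) gives statement (1) of the introduction.

\section{Arbitrary forcings}

\begin{proof}[Proof of Theorem \ref{main}]
Let \(G\) be generic for \(\mathbb{P}\). In \(V\), take a successor cardinal \(\mu > |\mathbb{P}| + \aleph_0\), and let \(\kappa := \beth_\mu\). Then \(\kappa\) is a strong limit cardinal of cofinality \(\mu < \kappa\). Since \(|\mathbb{P}| < \mu\), this remains true in \(V[G]\). Let
\[ N_0 := L(\Pow(\kappa))^V \qquad \text{and} \qquad N_1 := L(\Pow(\kappa))^{V[G]}. \]

\begin{Claim}
\(N_0 \subseteq N_1\).
\end{Claim}

\noindent \textit{Proof of Claim.} Let \(H\) be the set of bounded subsets of \(\kappa\) that lie in \(V\). It has hereditary size \(\kappa\), so \(H \in N_1\). It suffices to show that
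\[ \Pow(\kappa)^V = \{y \in \Pow(\kappa)^{V[G]} : y \cap \alpha \in H \text{ for all } \alpha < \kappa\}, \]
since then \(\Pow(\kappa)^V \in N_1\). The inclusion \(\subseteq\) is clear. The other is the standard approximation property of small forcing (cf.\ \cite{Hamkins}). Let \(y\) belong to the right side, and let \(\dot{y}\) be a name for it. For each \(\alpha < \kappa\), some \(p \in G\) forces that \(\dot{y} \cap \alpha\) equals the ground model set \(y \cap \alpha\). As \(|\mathbb{P}| < \cf(\kappa)\) in \(V[G]\), a single \(p \in G\) does this for unboundedly many \(\alpha\). Then \(y = \{\xi < \kappa : p \Vdash \check{\xi} \in \dot{y}\} \in V\). \hfill \qedsymbol

\medskip
By Fact \ref{Shelah} in \(V[G]\), we have \(N_1 = L[B]\) for some subset \(B\) of some ordinal \(\lambda\). The model \(N_1\) contains every real of \(V[G]\), so it has a real dominating \(N_0\). By Theorem \ref{LTheorem}, the ordinal \(\gamma := \rho(\lambda)^{N_0}\) is less than \(\rho(\lambda)^{N_1}\). So the statement
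\[ L(\Pow(\kappa)) \models \rho(\lambda) = \gamma, \]
whose parameters are the ordinals \(\kappa\), \(\lambda\) and \(\gamma\), is true in \(V\) and false in \(V[G]\).
\end{proof}

This completes the proof of the main theorem. Robinson derives (1) and (2) from a theorem on models \(M[A]\), which need not be generic extensions of one another \cite[Theorem 3.1]{Robinson}. We did not need it, but it follows from the same rank. Here \(M[B]\) is the least inner model containing \(M\) and \(B\). It is built in levels from \(B\) and the sets \(V_\xi^M\), so it is the increasing union of the models \(L(V_\xi^M, B)\).

\begin{Theorem}[Robinson] \label{MTheorem}
Let \(M\) be a definable inner model of ZFC, and let \(A\) and \(B\) be sets of ordinals with \(M[A] \subseteq M[B]\). Assume that the definition of \(M\) yields \(M\) in both \(M[A]\) and \(M[B]\), and that some real of \(M[B]\) dominates \(M[A]\). Then \(M[A] \not\equiv_{ON} M[B]\).
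\end{Theorem}

\begin{proof}
Fix an infinite \(\kappa \supseteq B\), and then \(\xi\) with \(\Pow(\kappa)^{M[B]} \subseteq L(V_\xi^M, B)\). Since \(M\) satisfies choice, there is \(\lambda\) for which
\[ C := \{w \in \Pow(\lambda)^M : V_\xi^M \in L[w]\} \]
is nonempty. Both models define the same set \(C\) from \(\xi\) and \(\lambda\). For \(w \in C\) and \(y \subseteq \kappa\), put \(w \oplus y := w \cup \{\lambda + \alpha : \alpha \in y\}\). In each model, let
\[ \sigma(w) := \sup \{\rk_{\lambda + \kappa}(w \oplus y) + 1 : y \subseteq \kappa\}. \]
For each \(w \in C\), the model \(L[w \oplus B]\) includes \(\Pow(\kappa)^{M[B]}\), and so contains the dominating real. Hence \(w \oplus y \prec w \oplus B\) for every \(y \subseteq \kappa\) in \(M[A]\), and
\[ \sigma(w)^{M[A]} \leq \rk_{\lambda + \kappa}(w \oplus B) < \sigma(w)^{M[B]}. \]
So the ordinal \(\min_{w \in C} \sigma(w)\), which is defined from \(\kappa\), \(\xi\) and \(\lambda\), is smaller in \(M[A]\) than in \(M[B]\).
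\end{proof}

\section{Open problems}
The proof of Theorem \ref{main} uses forcing only to find a singular strong limit cardinal \(\kappa\) of uncountable cofinality in the larger model for which the Claim in Section 4 holds. We do not know whether the conclusion holds for all pairs of models.

\begin{Question}
Let \(V\) be an inner model of \(W\), both satisfying ZFC, and suppose that a real of \(W\) dominates \(V\). Can \(V \equiv_{ON} W\)?
\end{Question}

Our argument says nothing about Questions 5.1 and 5.2 of \cite{Robinson}, which concern sentences without parameters.

\end{document}
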